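\documentclass[a4paper,10pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Problem}

\newcommand{\zig}{\mathrm{zig}}


\title{Odd clique minors and zigzags: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Simonyi and Zsb\'{a}n, Steiner showed that a graph of zig-zag-number at least $t$ has $K_{\lfloor t/2\rfloor+1}$ as an odd-minor. The same conclusion follows whenever one of the standard topological lower bounds on the chromatic number is at least $t$.

\noindent We give a short, self-contained proof of this theorem. It uses Steiner's coloring, but builds the minor in a different way, by a single construction in which all connecting edges have the same color.
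\end{abstract}

\maketitle

\section{Introduction}

All graphs in this note are finite and simple. A graph $H$ is a \emph{minor} of a graph $G$ if it arises, up to isomorphism, from a subgraph $G'$ of $G$ by contracting a set of edges. It is an \emph{odd-minor} of $G$ if this set can be chosen to be a (possibly empty) edge-cut of $G'$. We write $h(G)$ and $h_o(G)$ for the largest order of a complete minor and of a complete odd-minor of $G$, respectively.

Hadwiger~\cite{hadwiger} conjectured in 1943 that $\chi(G)\le h(G)$, and Gerards and Seymour (see~\cite[Section~6.5]{jensentoft}) proposed the stronger inequality $\chi(G)\le h_o(G)$. Both conjectures were recently refuted, the second by K\"{u}hn, Sauermann, Steiner and Wigderson~\cite{kssw} and the first in a preprint of OpenAI~\cite{openai}. Their linear relaxations hold by work of Norin and Steiner~\cite{norinsteiner}, and Wood~\cite[Theorem~5]{wood}, adapting an argument of Norin, obtained $\chi(G)\le 3h_o(G)-1$ for every non-empty graph $G$.

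\medskip
\paragraph{\textbf{Topological lower bounds.}} Lov\'{a}sz' solution of Kneser's conjecture~\cite{lovasz} gave rise to a family of lower bounds on $\chi(G)$ that are read off from simplicial complexes associated with $G$. Matou\v{s}ek and Ziegler~\cite{matousekziegler} arranged these bounds in a hierarchy, which Daneshpajouh and Meunier~\cite{danesh} later extended.

\medskip
\paragraph{\textbf{A combinatorial parameter.}} Every bound in this hierarchy is at most the following parameter (see~\cite{danesh}), which goes back to the Zig-Zag-theorem of Simonyi and Tardos~\cite{simonyitardos}. It is the only one we will need.

\begin{definition}[Zig-zag-number, cf.~\cite{danesh}]
Given a proper coloring $c:V(G)\rightarrow\mathbb{N}$, a sequence of vertices is a \emph{zigzag} if its colors strictly increase and each term in an odd position is adjacent to each term in an even position. The \emph{zig-zag-number} $\zig(G)$ is the largest $t$ such that every proper coloring of $G$ has a zigzag with $t$ terms.
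\end{definition}

\medskip
\paragraph{\textbf{Our result.}} A zigzag with $2m$ terms spans a $K_{m,m}$. As Simonyi and Tardos~\cite[Corollary~25]{simonyitardos} noted, contracting all but one of the edges of a perfect matching then gives a $K_{m+1}$-minor. For an odd-minor this is not enough, since $h_o(K_{m,m})=2$. Simonyi and Zsb\'{a}n therefore raised the following question.

\begin{problem}[cf.~Section~5 of~\cite{simonyizsban}]\label{prob}
Is there a constant $\varepsilon>0$ such that $h_o(G)\ge\varepsilon\cdot\zig(G)$ for all graphs $G$?
\end{problem}

Steiner answered it with the theorem below, which is the main result of~\cite{steinertop}. The purpose of this note is to give a simpler proof.

\begin{theorem}[Steiner~\cite{steinertop}]\label{thm:main}
For every integer $t\ge 1$, every graph $G$ with $\zig(G)\ge t$ has $K_{\lfloor t/2\rfloor+1}$ as an odd-minor.
\end{theorem}

We know of no earlier proof besides the original one. Since $\zig(G)\le\chi(G)$, Wood's inequality also solves Problem~\ref{prob}, but only with $\varepsilon=\frac13$. Echeverr\'{i}a et al.~\cite{echeverria} proved an analogue of Theorem~\ref{thm:main} for totally odd immersions, under the additional hypothesis $\zig(G)=\chi(G)$.

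Steiner colors $G$ using a greedy partition into connected bipartite parts, taken from~\cite{steinerodd}, and observes that two terms of a zigzag that share a part are consecutive. We keep the coloring and this observation, and prove what we need about them. He then extends the pairs sharing a part to an arbitrary perfect matching and glues together spanning trees of matched parts. A separate claim supplies monochromatic edges between the trees, however these are $2$-colored. Finally, he needs two different constructions, depending on whether every matching edge lies inside a part.

The new idea here is to choose the matching so that no odd-position term lies in a later part than its partner. The partner can then be used as a single vertex, without its part, and all even-position terms can be painted red in advance. Any spare odd-position term, painted red too, is joined to all of them by monochromatic edges. This removes the gluing of trees, the separate claim and the case distinction.

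\section{Proof of Theorem~\ref{thm:main}}

We use the standard certificate for an odd clique minor, cf.~\cite{geelen}.

\begin{observation}\label{obs:model}
Let $S_0,\ldots,S_m$ be disjoint non-empty sets of vertices of $G$, each of whose vertices is painted red or blue. Suppose that each set is connected by the red-blue edges inside it, and that every two sets are joined by a monochromatic edge. Then $K_{m+1}$ is an odd-minor of $G$.
\end{observation}

Indeed, keep only the red-blue edges inside the sets and one monochromatic edge between every two sets. The red-blue edges form a cut of this subgraph, and contracting them leaves $K_{m+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m:=\lfloor t/2\rfloor$. We may assume $m\ge 1$, as $G$ is non-empty.

\medskip
\noindent\textbf{The coloring.} Split $V(G)$ into \emph{parts} $X_1,X_2,\ldots$ by repeatedly removing an inclusion-wise maximal set that induces a connected bipartite graph. Order the parts by their indices, and write $X(v)$ for the part containing $v$. Then:
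\begin{equation}\tag{$\ast$}\label{eq:star}
\text{if $uv\in E(G)$ and $X(u)<X(v)$, then $v$ has a neighbor on each side of $X(u)$,}
\end{equation}
since otherwise $v$ could have been added to $X(u)$. Give the two sides of $X_k$ the colors $2k-1$ and $2k$. This coloring is proper, so it has a zigzag $a_1,b_1,\ldots,a_m,b_m$.

\medskip
\noindent\textbf{The pairing.} As the colors increase along the zigzag, any two terms in the same part are consecutive. Pair up any two such terms. Deleting these pairs leaves a possibly empty sequence that still has the pattern $ab\,ab\cdots ab$; pair each remaining $a$ with the $b$ that follows it there. Let $a_i'\in\{a_1,\ldots,a_m\}$ be the partner of $b_i$. By construction, no part meets two different pairs, and $X(a_i')\le X(b_i)$ for all $i$.

\medskip
\noindent\textbf{The minor.} Define
$$S_0:=\{a_m'\},\qquad S_i:=X(a_i')\cup\{b_i\}\quad(1\le i<m),\qquad S_m:=\{b_m\}.$$
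These sets are disjoint, because no part meets two pairs. For $1\le i<m$, paint the side of $X(a_i')$ that contains $a_i'$ blue. Paint all other vertices of the sets red. For $1\le i<m$, the neighbor $b_i$ of $a_i'$ is not on the blue side, so it is red and $S_i$ is connected by its red-blue edges.

The vertices $a_m',b_1,\ldots,b_m$ are all red, so the edges $a_m'b_j$ join $S_0$ monochromatically to every other set. For $1\le i<j\le m$, we have $a_i'b_j\in E(G)$ and $X(a_i')\le X(b_i)<X(b_j)$. By~\eqref{eq:star}, the red vertex $b_j\in S_j$ thus has a red neighbor in $S_i$. Observation~\ref{obs:model} now gives $K_{m+1}$ as an odd-minor.
\end{proof}

\end{document}
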